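# Solvsolitons maximize Ricci pinching: a proof by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret and Will proved that solvsolitons are the only global maxima of $F=\mathrm{scal}^2/|\mathrm{Ric}|^2$ when the nilradical has codimension one and, on a restricted set of metrics, when the nilradical is abelian. We give one short proof of both theorems. It splits the Ricci operator into two orthogonal parts and bounds the trace of each by linear algebra. The same proof works on every solvable Lie group admitting a non-flat solvsoliton, with no restriction on the competing metrics.

## 1. Introduction

Let $S$ be a simply connected solvable Lie group with Lie algebra $\mathfrak s$ and nilradical $\mathfrak n$. All metrics are left-invariant and are identified with inner products on $\mathfrak s$. A metric is a *solvsoliton* if $\mathrm{Ric}-cI$ is a derivation of $\mathfrak s$ for some $c\in\mathbb R$. Every metric on $S$ is flat or has $\mathrm{scal}<0$ [M, Theorem 3.1]. So the scale-invariant functional
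$$F=\frac{\mathrm{scal}^2}{|\mathrm{Ric}|^2}$$
is defined exactly on the non-flat metrics.

**Previous results.** Lauret and Will asked whether a solvsoliton is always a global maximum of $F$, and whether it is the only one up to scaling and automorphisms. In [LW1] they proved this when $\mathfrak s$ is unimodular or has an abelian ideal of codimension one. The two main theorems of [LW2] prove it in the following cases:

1. $\mathfrak n$ has codimension one.
2. $\mathfrak n$ is abelian, and $F$ is restricted to the metrics for which $\mathfrak n^\perp$ is the same as for the solvsoliton.

I know of no other proof of these two theorems and of no later extension. Both are contained in the following statement.

**Theorem.** *Let $g_0$ be a non-flat solvsoliton on $S$. Then $F(g)\le F(g_0)$ for every non-flat metric $g$ on $S$. Moreover, the following are equivalent:*

- *(a) $F(g)=F(g_0)$;*
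- *(b) $g$ is a solvsoliton;*
- *(c) $g=t\,\varphi^*g_0$ for some $t>0$ and $\varphi\in\mathrm{Aut}(S)$.*

**What is new.** The proofs in [LW2] parametrize the metrics and compute $F$ from block matrices, separately in the two cases. Case 1 then uses minimal vectors for matrix conjugation, the extremality and uniqueness theorems for nilsolitons, and the maximization of a rational function of two variables by a discriminant computation. Case 2 needs a different inequality in several variables.

The proof below uses none of these steps. The inequality follows from Gram–Schmidt, Schur triangularization and Cauchy–Schwarz (Section 3). The equality statement, including the automorphism in (c), is proved directly (Section 4). The hypotheses of cases 1 and 2 play no role in these two sections, so the question of Lauret and Will is answered in general.

Like [LW2], we start from Lauret's structure theorem for a single solvsoliton. The appendix proves the part we need in cases 1 and 2. The theorems of [LW2] are therefore obtained without any result from geometric invariant theory.

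**Credit.** The operator $R$ below is Heber's modified Ricci curvature [H]. Pairing it with a suitable nonnegative operator is an idea of Lauret [L1, L2]. The resulting estimate (6) is known: Böhm and Lafuente [BL1] obtain it from the Kirwan–Ness stratification, and it underlies the unimodular case in [LW1]. Our direct proof of it follows the pattern of the moment-weight inequality (cf. [N]). The new step is to estimate the remaining part of $\mathrm{Ric}$ separately, in (7), and to combine the two estimates by orthogonality. The implication (b)⇒(c), which we reprove, is due to [L2] and [BL2, Corollary 4.3]. Our proof of it ends with the convexity argument of Kempf and Ness [KN].

## 2. Background

Fix a metric on $\mathfrak s$, and put $\mathfrak a=\mathfrak n^\perp$. For endomorphisms, write $\langle E,E'\rangle=\operatorname{tr}(E^tE')$ and $\operatorname{sym}E=\frac12(E+E^t)$. Let $\mu$ be the Lie bracket, and let $\pi$ be the natural representation of $\mathfrak{gl}(\mathfrak s)$ on $\Lambda^2\mathfrak s^*\otimes\mathfrak s$:
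$$\pi(E)\mu=E[\cdot,\cdot]-[E\cdot,\cdot]-[\cdot,E\cdot].$$
Thus $E$ is a derivation if and only if $\pi(E)\mu=0$. For the norm $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, where $(e_i)$ is orthonormal, we have $\pi(E)^t=\pi(E^t)$.

**The Ricci operator.** Define $H\in\mathfrak a$ by $\langle H,X\rangle=\operatorname{tr}\operatorname{ad}X$. The standard formula ([B, 7.38], [L2, Section 4]) is
$$\mathrm{Ric}=R-A,\qquad R=M-\tfrac12B,\qquad A=\operatorname{sym}\operatorname{ad}H.$$
Here $B$ represents the Killing form, and $M$ is the symmetric operator with $\operatorname{tr}(ME)=\frac14\langle\pi(E)\mu,\mu\rangle$ for all $E$. Since $B\mathfrak n=0$,
$$\operatorname{tr}(RE)=\tfrac14\langle\pi(E)\mu,\mu\rangle\qquad\text{whenever }E\mathfrak s\subset\mathfrak n.\tag{1}$$
If such an $E$ satisfies $Ee_i=\lambda_ie_i$ in an orthonormal basis with $[e_i,e_j]=\sum_kc_{ijk}e_k$, this reads
$$\operatorname{tr}(RE)=\tfrac14\sum_{i,j,k}(\lambda_k-\lambda_i-\lambda_j)\,c_{ijk}^2.\tag{2}$$
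Taking $E=\operatorname{ad}H$ in (1) gives $\langle R,A\rangle=0$. Hence
$$|\mathrm{Ric}|^2=|R|^2+|A|^2,\qquad|\mathrm{scal}|=-\operatorname{tr}R+\operatorname{tr}A.\tag{3}$$

**Schur's inequality.** Let $q(X)=\sum(\operatorname{Re}\zeta)^2$, summed over the eigenvalues $\zeta$ of $\operatorname{ad}X$ with multiplicity. This function does not depend on the metric. By Lie's theorem, these eigenvalues depend only on $X$ modulo $\mathfrak n$.

Triangularize $\operatorname{ad}X$ in a unitary basis of $\mathfrak s\otimes\mathbb C$, and let $U$ be its strictly triangular part. Then $|\operatorname{sym}\operatorname{ad}X|^2=q(X)+\frac12|U|^2$, so
$$q(X)\le|\operatorname{sym}\operatorname{ad}X|^2,\quad\text{with equality if and only if }\operatorname{ad}X\text{ is normal}.\tag{4}$$

**Solvsolitons.** A non-flat solvsoliton has $c<0$. We call it *normalized* if it is scaled so that $c=-1$. A normalized solvsoliton has the following two properties.

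- **(S1)** The symmetric operator $D=R+I$ is a derivation. It is zero on $\mathfrak a$ and positive definite on $\mathfrak n$.
- **(S2)** For $Y\in\mathfrak a$, the operator $\operatorname{ad}Y$ is normal, and $|Y|^2=|\operatorname{sym}\operatorname{ad}Y|^2=q(Y)$.

These facts are [L2, Proposition 4.6, Theorem 4.8 and its proof]. Property (S1) is also recorded in [BL2, Section 4]. For cases 1 and 2 they are proved in the appendix.

## 3. Proof of the inequality

Normalize $g_0$. Objects with subscript $0$, and their norms, refer to $g_0$. Put
$$D=R_0+I,\qquad r=|R_0|,\qquad h=|H_0|.$$
By (S1) and (1), $\operatorname{tr}(R_0D)=0$, that is, $-\operatorname{tr}R_0=r^2$. By (S2), $|A_0|^2=h^2=\operatorname{tr}A_0$. So (3) gives
$$F(g_0)=r^2+h^2.\tag{5}$$
From now on $R$, $A$, $H$ and unmarked norms refer to an arbitrary non-flat metric $g$.

**Step 1: the trace of $R$.** Let $v_1,\dots,v_m$ be an eigenbasis of $D$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_m\ge0$. Put $V_t=\operatorname{span}\{v_i:\lambda_i\ge t\}$. Since $D$ is a derivation, $[V_s,V_t]\subset V_{s+t}$.

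Gram–Schmidt, applied in this order, gives a $g$-orthonormal basis $e_1,\dots,e_m$ with $V_t=\operatorname{span}\{e_i:\lambda_i\ge t\}$. Its structure constants therefore satisfy $c_{ijk}=0$ unless $\lambda_k\ge\lambda_i+\lambda_j$.

Define $Ee_i=\lambda_ie_i$. The image of $E$ equals that of $D$, which is $\mathfrak n$. By (2), $\operatorname{tr}(RE)\ge0$, with equality if and only if $E$ is a derivation. Also $|E-I|^2=\sum(\lambda_i-1)^2=r^2$. Hence
$$-\operatorname{tr}R\ \le\ \langle R,E-I\rangle\ \le\ r\,|R|.\tag{6}$$

**Step 2: the trace of $A$.** Choose $Y\in\mathfrak a_0$ with $Y\equiv H$ modulo $\mathfrak n$. By (S2), $g_0(Y,Y)=q(Y)=q(H)$. Cauchy–Schwarz for $g_0$ and inequality (4) for $g$ give
$$\operatorname{tr}A=\operatorname{tr}\operatorname{ad}Y=g_0(H_0,Y)\ \le\ h\sqrt{q(H)}\ \le\ h\,|A|.\tag{7}$$

**Step 3: the sum.** By (3), (6) and (7),
$$|\mathrm{scal}|\ \le\ r|R|+h|A|\ \le\ \sqrt{r^2+h^2}\;|\mathrm{Ric}|.\tag{8}$$
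By (5), this says that $F(g)\le F(g_0)$. ∎

## 4. The equality case

Clearly (c) implies (b). Applying Section 3 with the two metrics exchanged shows that (b) implies (a).

Assume (a). Then equality holds throughout (6), (7) and (8). By (8), the pair $(|R|,|A|)$ is a positive multiple of $(r,h)$. Rescale $g$ so that $|R|=r$ and $|A|=h$.

**Proof of (b).** Equality in (6) shows that $E$ is a derivation and that $R=E-I$.

If $h=0$, then $A=0$. If $h>0$, then equality in (7), together with (4), shows that $\operatorname{ad}H$ is normal. Then $\pi(\operatorname{ad}H)$ is normal and has the same kernel as its transpose, so $(\operatorname{ad}H)^t$ is a derivation. In both cases $A$ is a derivation. Since
$$\mathrm{Ric}=-I+(E-A),$$
the metric $g$ is a normalized solvsoliton.

**Proof of (c).** We first conjugate $E$ to $D$. Write $V_{>t}=\sum_{s>t}V_s$. Both $\ker(D-t)$ and $\ker(E-t)$ are complements of $V_{>t}$ in $V_t$. So there is a linear bijection $\varphi$ of $\mathfrak s$ that sends each $v\in\ker(D-t)$ to the element of $\ker(E-t)$ congruent to $v$ modulo $V_{>t}$.

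Let $v\in\ker(D-s)$ and $w\in\ker(D-t)$. Both $[\varphi v,\varphi w]$ and $\varphi[v,w]$ lie in $\ker(E-s-t)$ and are congruent to $[v,w]$ modulo $V_{>s+t}$, so they are equal. Thus $\varphi$ is an automorphism, and $\varphi^{-1}E\varphi=D$. Replacing $g$ by $\varphi^*g$, we may assume that $R=R_0$.

By (S1), both metrics now have $\mathfrak n^\perp=\ker D$. By (S2), they agree on this subspace. Hence $g=g_0(e^T\cdot,e^T\cdot)$ for a $g_0$-symmetric operator $T$ with image in $\mathfrak n$.

Take a $g_0$-orthonormal basis with $Tu_i=\tau_iu_i$ and structure constants $b_{ijk}$. Put $w_{ijk}=\tau_k-\tau_i-\tau_j$. The basis $(e^{-\tau_i}u_i)$ is $g$-orthonormal and has structure constants $e^{w_{ijk}}b_{ijk}$. Applying (2) to both metrics gives
$$0=\operatorname{tr}(RT)-\operatorname{tr}(R_0T)=\tfrac14\sum_{i,j,k}w_{ijk}\,(e^{2w_{ijk}}-1)\,b_{ijk}^2.$$
Since $w(e^{2w}-1)>0$ for $w\ne0$, we have $w_{ijk}=0$ whenever $b_{ijk}\ne0$. So $T$ is a derivation and $e^T$ is an automorphism of $\mathfrak s$. Automorphisms of $\mathfrak s$ integrate to $S$, which proves (c). ∎

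## Appendix. Direct proof of (S1) and (S2) in the cases of [LW2]

A reader who takes [L2] as known, as [LW2] does, can skip this appendix.

Assume that $\dim\mathfrak a\le1$ or that $\mathfrak n$ is abelian. Let $\mathrm{Ric}=cI+D'$ for a non-flat metric and a derivation $D'$. We use the classical fact that every derivation of $\mathfrak s$ has image in $\mathfrak n$. Since $D'$ is symmetric, it follows that $D'\mathfrak a=0$.

**The metric on $\mathfrak a$.** The definition of $M$ gives
$$\langle MX,X\rangle=-\tfrac12|\operatorname{ad}X|^2+\tfrac14\sum_{i,j}\langle[e_i,e_j],X\rangle^2.\tag{9}$$
Any $Y\in\mathfrak a$ is orthogonal to $[\mathfrak s,\mathfrak s]$. Therefore
$$c|Y|^2=\langle\mathrm{Ric}\,Y,Y\rangle=-|\operatorname{sym}\operatorname{ad}Y|^2.$$
If $H\neq0$, then $A\ne0$, and taking $Y=H$ gives $c<0$. If $H=0$, then (1) with $E=D'$ gives $|\mathrm{Ric}|^2=c\cdot\mathrm{scal}$, so again $c<0$. Normalize so that $c=-1$, and put $D=R+I=\operatorname{sym}(D'+\operatorname{ad}H)$.

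**The subspace $\mathfrak a$ is abelian.** This is trivial if $\dim\mathfrak a\le1$. Suppose that $\mathfrak n$ is abelian, and let $P$ be the orthogonal projection onto $\mathfrak n$. The derivation $D'+\operatorname{ad}H$ has image in $\mathfrak n$, so $\langle D,P\rangle=\operatorname{tr}D$. By (1), $\langle R,D\rangle=0$, so $|D|^2=\operatorname{tr}D$. If $(Y_i)$ is an orthonormal basis of $\mathfrak a$, then (2) gives
$$0\le|D-P|^2=\operatorname{tr}P-\operatorname{tr}D=-\operatorname{tr}(RP)=-\tfrac14\sum_{i,j}|[Y_i,Y_j]|^2.$$
Hence $[\mathfrak a,\mathfrak a]=0$.

**Normality.** Let $\delta=\operatorname{ad}Y$ with $Y\in\mathfrak a$. Both $\delta$ and $\delta^t$ vanish on $\mathfrak a$ and preserve $\mathfrak n$. Since $\pi(\delta)\mu=0$, formula (1) gives
$$\operatorname{tr}(R[\delta,\delta^t])=\tfrac14|\pi(\delta^t)\mu|^2.\tag{10}$$
A derivation that vanishes on $\mathfrak a$ commutes with $\delta$, and is therefore orthogonal to $[\delta,\delta^t]$.

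First take $Y=H$. Then $I$, $D'$ and $A=\operatorname{sym}\delta$ are all orthogonal to $[\delta,\delta^t]$. By (10), $(\operatorname{ad}H)^t$ is a derivation. So $D=D'+A$ is a derivation that vanishes on $\mathfrak a$.

Since $R=D-I$, the left side of (10) now vanishes for every $Y\in\mathfrak a$. Thus $\delta^t$ is a derivation vanishing on $\mathfrak a$, and so it commutes with $\delta$. Together with (4), this completes the proof of (S2).

**Positivity.** Let $\mu_{\mathfrak n}$ and $M_{\mathfrak n}$ be the bracket and the operator $M$ of $\mathfrak n$. For $E\in\mathfrak{gl}(\mathfrak n)$, extended by zero on $\mathfrak a$, formula (1) reads
$$\operatorname{tr}(RE)=\operatorname{tr}(M_{\mathfrak n}E)+\tfrac12\sum_i\operatorname{tr}\big(E\,[\operatorname{ad}Y_i,(\operatorname{ad}Y_i)^t]\big).$$
The sum vanishes by normality, so $D|_{\mathfrak n}=M_{\mathfrak n}+I$.

Let $X\in\mathfrak n$ be a unit vector with $DX=\lambda X$, and now put $\delta=\operatorname{ad}X|_{\mathfrak n}$. If $\delta=0$, then (9) for $\mathfrak n$ gives $\lambda\ge1$. If $\delta\neq0$, then $[D|_{\mathfrak n},\delta]=\lambda\delta$ gives, as in (10),
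$$\lambda|\delta|^2=\operatorname{tr}(M_{\mathfrak n}[\delta,\delta^t])=\tfrac14|\pi(\delta^t)\mu_{\mathfrak n}|^2.$$
The right side is positive. Otherwise $\delta^t$ would be a derivation of $\mathfrak n$, so $\delta^t\delta$ would map each term of the lower central series into the next, forcing $|\delta|^2=\operatorname{tr}(\delta^t\delta)=0$. Hence $\lambda>0$, which completes the proof of (S1). ∎
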